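\documentclass[11pt,leqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tw}{\widetilde{\omega}}
\newcommand{\twist}{S^2\widetilde{\times}S^2}
\newcommand{\dbar}{\bar\partial}
\newcommand{\gw}[1]{\langle #1\rangle}

\title{The classification of rational ruled symplectic hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
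We find all integral symplectic forms with which a rational ruled surface is a symplectic hyperplane section of a closed $6$-manifold. One infinite family in the list has no projective counterpart. We also decide which Boothby--Wang bundles over these surfaces are Stein fillable and which are Liouville fillable.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which rational ruled surfaces occur as symplectic hyperplane sections. Let $(M,\omega)$ be a closed connected symplectic manifold. We call a symplectic submanifold $\Sigma\subset M$ of codimension $2$ a \emph{polarizing hypersurface} if $[\Sigma]$ is Poincar\'e dual to $[\omega]$ over $\R$. We call it a \emph{symplectic hyperplane section} if, in addition, the complement of some open tubular neighborhood of $\Sigma$ is a Weinstein domain with symplectic form $\omega$. Every Weinstein domain can be deformed to a Stein domain \cite{CE}, so $M\setminus\Sigma$ is then Stein.

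The surfaces in question are the two $S^2$-bundles over $S^2$. Up to symplectomorphism, their integral symplectic structures are
\[
(S^2\times S^2,\omega_{a,b}),\quad a\ge b\ge1,\qquad\qquad (\twist,\tw_{a,b}),\quad a>b\ge1;
\]
see \cite{LM}. Here $b$ is the area of a fiber, and $a$ is the area of a section of self-intersection $0$ or $1$, respectively.

In projective geometry the answer is due to B\u adescu \cite{Ba1,Ba2} (see also \cite{BI}). If such a surface is an ample divisor on a smooth threefold, then either its normal bundle has degree one on the fibers of a ruling, or it is a quadric in $\CP^3$. The symplectic problem was taken up by Kwon and Oba \cite{KO}. They realized every form with $b=1$, using a construction of Biran and Cieliebak \cite{BC}. They also excluded $\omega_{a,2}$ for odd $a\ge5$ and $\tw_{a,2}$ for odd $a\ge7$. We settle all pairs $(a,b)$.

\begin{theorem}\label{thm:emb}
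Let $(\Sigma,\omega_\Sigma)$ be one of the symplectic rational ruled surfaces above.
\begin{enumerate}
\item It embeds in a closed symplectic $6$-manifold as a symplectic hyperplane section if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $b=1$;
\item[(ii)] $\omega_\Sigma=\omega_{2,2}$;
\item[(iii)] $\omega_\Sigma=\tw_{b+1,b}$ with $b\ge3$.
\end{enumerate}
\item It embeds in a closed symplectic $6$-manifold as a polarizing hypersurface if and only if $b\ne2$ or $\omega_\Sigma=\omega_{2,2}$.
\end{enumerate}
\end{theorem}

Cases (i) and (ii) make up B\u adescu's list. Case (iii) shows that his theorem fails in the symplectic category, and that it fails for exactly one family.

Our embeddings come from holomorphic foliations. A foliation with ample normal bundle defines a non-integrable almost complex structure on a $\CP^1$-bundle. The dynamics of its leaves then supplies a taming form, by an averaging obstruction due to Sullivan \cite{Sul} in one case and by a direct construction in the other. A real analogue is the construction of Liouville structures from foliations of $3$-manifolds without invariant measures, by Zung \cite{Zun} and Massoni \cite{Mas}.

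Non-embeddability comes from Gromov--Witten theory. As in \cite{McD,Hind,KO}, we force holomorphic spheres into $\Sigma$ by making them meet it too often. Kwon and Oba choose $(a,b)$ so that the spheres cannot bubble. We allow bubbling and control it by the WDVV equation, in the manner of the reconstruction theorem of Kontsevich and Manin \cite{KM}. Another recent use of Gromov--Witten invariants to constrain closed manifolds and fillings is \cite{Zh2}.

Theorem \ref{thm:emb} has a contact counterpart. Let $\xi_{a,b}$ and $\widetilde\xi_{a,b}$ denote the Boothby--Wang contact structures over $\omega_{a,b}$ and $\tw_{a,b}$ (see Section \ref{sec:BW}). All of them are strongly fillable by disk bundles.

\begin{theorem}\label{thm:fill}
The Boothby--Wang contact manifold over $(\Sigma,\omega_\Sigma)$ is
\begin{enumerate}
\item Stein fillable if and only if {\rm(i)}, {\rm(ii)} or {\rm(iii)} holds;
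\item Liouville fillable if and only if $b\ne2$ or $\omega_\Sigma=\omega_{2,2}$.
\end{enumerate}
\end{theorem}

The two notions of fillability therefore differ for most $(a,b)$. One of our constructions also works over $\CP^2$, and we obtain the following.

\begin{corollary}\label{cor}
\begin{enumerate}
\item For coprime $a>b\ge3$, the contact structure $\xi_{a,b}$ on $S^2\times S^3$ is Liouville fillable and not Stein fillable, although it is equivalent to a Stein fillable one as an almost contact structure. Infinitely many of these structures are pairwise non-contactomorphic.
\item For every $k\ge4$, the standard contact lens space $S^5/\Z_k$, where $\Z_k$ acts by scalars, has a Liouville filling diffeomorphic to the disk bundle of $\OO(-k)\to\CP^2$.
\end{enumerate}
\end{corollary}

Other Liouville fillable manifolds without Stein fillings are known in high dimensions \cite{BCS}. The lens spaces in (2) have no Stein fillings \cite{EKP,PP}, and $S^5/\Z_2$ has no Liouville filling \cite{GN,Zh1}. Zhou \cite{Zh1} excluded Liouville fillings for the links of all terminal quotient singularities of complex dimension three. By (2), this does not extend to all isolated quotient singularities. We do not treat $k=3$.

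Section \ref{sec:emb} proves Theorem \ref{thm:emb}. Notation is fixed in Section \ref{sec:ruled}, the embeddings are constructed in Section \ref{sec:construct}, and the obstructions are proved in Section \ref{sec:obstruct}. Section \ref{sec:fill} deduces Theorem \ref{thm:fill} and Corollary \ref{cor}.

\begin{remark}
The definition in \cite{KO} asks only that $M\setminus\Sigma$ carry some Stein structure. Our obstruction uses only that $H^4(M\setminus\Sigma;\Z)=0$, so Theorem \ref{thm:emb}(1) holds for either definition. It also covers sections of degree $k\ge2$, that is, those dual to $k[\omega]$ with $[\omega]$ integral. Replacing $\omega$ by $k\omega$, we see that the only case is $k=2$ with $\omega_\Sigma=\omega_{1,1}$.
\end{remark}

\section{The embedding problem}\label{sec:emb}

\subsection{Rational ruled surfaces}\label{sec:ruled}

We view $S^2\times S^2$ as $\CP^1\times\CP^1$, and $\twist$ as the blow-up of $\CP^2$ at a point, with exceptional curve $E$. Let $F$ be a fiber and let $S_0,S_\infty$ be disjoint holomorphic sections. In the trivial case these are two horizontal spheres. In the non-trivial case $S_0=E$ and $S_\infty$ is a line. We take $\omega_\Sigma$ to be K\"ahler, with $\omega_\Sigma(S_\infty)=a$ and $\omega_\Sigma(F)=b$. Put $a_0=\omega_\Sigma(S_0)$. Then $c_1(\Sigma)\cdot F=2$, and
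\[
(a_0,\;c_1(\Sigma)\cdot S_0)=
\begin{cases}(a,\,2)&\text{for }S^2\times S^2,\\ (a-b,\,1)&\text{for }\twist.\end{cases}
\]
An irreducible curve other than a fiber has area at least $a_0$, with equality only if it is a section homologous to $S_0$.

\subsection{Embeddings}\label{sec:construct}

On an almost complex manifold we write $d^cf=-df\circ J$, and we call $f$ \emph{strictly plurisubharmonic} if $dd^cf$ tames $J$. We will use the following fact several times.
\begin{itemize}
\item[$(*)$] Let $Q,Q'$ be continuous functions on a compact space. If $Q\ge0$, and $Q'>0$ wherever $Q=0$, then $Q+\delta Q'>0$ for small $\delta>0$.
\end{itemize}

\subsubsection{Almost complex projective bundles}

Let $\EE$ be a rank two complex vector bundle over a closed complex surface, with a complex-linear Cauchy--Riemann operator. We do not assume integrability. The operator defines a $\C^*$-invariant almost complex structure on $\EE$, and hence an almost complex structure $J$ on the bundle of lines $M=\PP(\EE)$.

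Let $t\colon\EE\to\C$ be a fiberwise linear holomorphic function for which $0$ is a regular value on $\EE\setminus0$. It defines a section of $\OO(1)\to M$ with zero set $\Sigma$, and $W=M\setminus\Sigma$ is identified with $\{t=1\}$. Assume that the almost complex structure of $\{t=0\}\setminus0$ is integrable, so that $\OO(1)|_\Sigma$ is a holomorphic line bundle over a complex surface. Let $\omega_\Sigma$ be a K\"ahler form representing its first Chern class.

\begin{lemma}\label{lem:compactify}
Suppose that for every compact $K\subset W$ there is a $1$-form $\lambda'$ on $W$ such that $d\lambda'$ tames $J$ on $K$. Then $M$ has a symplectic form for which $(\Sigma,\omega_\Sigma)$ is a polarizing hypersurface. If $\lambda'$ can always be chosen of the form $d^c\Psi$, then $\Sigma$ is a symplectic hyperplane section for a suitable such form.
\end{lemma}

\begin{proof}
Let $\nu$ be a smooth positive function on $\EE\setminus0$ with $\nu(c\xi)=|c|^2\nu(\xi)$. The form
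\begin{equation}\label{eq:alpha}
\alpha=\tfrac1{4\pi}\,d^c\log\nu
\end{equation}
is $\C^*$-invariant and restricts to a connection form on the circle bundle $\{\nu=1\}\to M$. So $d\alpha$ descends to a form $\Omega$ on $M$, dual to $[\Sigma]$. By the $\partial\dbar$-lemma we can choose $\nu$ with $\Omega|_\Sigma=\omega_\Sigma$.

Replace $\nu$ by $\nu+C|t|^2$. At points of $\Sigma$ this adds to $\Omega(v,Jv)$ the term $\frac C{4\pi}dd^c(|t|^2/\nu)(v,Jv)$, which is zero for $v\in T\Sigma$ and positive otherwise. By $(*)$, for large $C$ the form $\Omega$ tames $J$ near $\Sigma$.

The function $\Phi=\frac1{4\pi}\log\nu|_W$ is exhausting and satisfies $dd^c\Phi=\Omega$. Hence it is strictly plurisubharmonic on $\{\Phi\ge c\}$ for some $c$. Choose a smooth convex function $\chi$ that vanishes on $(-\infty,c]$ and has derivative $1$ on $[c+1,\infty)$. Choose a cutoff function $\theta$ equal to $1$ near $\{\Phi\le c+1\}$ and supported in $\{\Phi<c+2\}$. With $\lambda'$ or $\Psi$ chosen for $K=\{\Phi\le c+2\}$, set
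\[
\lambda=d^c(\chi\circ\Phi)+\delta\theta\lambda'\qquad\text{or}\qquad \lambda=d^c\Phi',\quad \Phi'=\chi\circ\Phi+\delta\theta\Psi .
\]
For small $\delta>0$ the form $d\lambda$ tames $J$ on $W$. It equals $\Omega$ near $\Sigma$, so it extends to a symplectic form $\omega$ on $M$ cohomologous to $\Omega$.

In the second case, perturb $\Phi'$ on a compact set so that it is Morse. The Liouville field $Z$ of $\lambda$ satisfies $d\Phi'(Z)=\omega(Z,JZ)$, so it is gradient-like for $\Phi'$. Large sublevel sets are therefore Weinstein domains.
\end{proof}

\subsubsection{Operators defined by foliations}

Let $X$ be a complex surface, possibly non-compact. Let $N\to X$ be a holomorphic line bundle with a Hermitian metric $e^{-\varphi}$ whose local weights $\varphi$ are plurisubharmonic. Let $\eta\in H^0(X,\Omega^1_X\otimes N)$. Away from its zeros, $\eta$ defines a foliation. At a zero of $\eta$, the space $\ker\eta$ is the whole tangent space.

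The expression $\beta=e^{-\varphi}\bar\eta$ is a global $(0,1)$-form with values in $N^{-1}$. On $\EE=N^{-1}\oplus\C$ we use the operator
\begin{equation}\label{eq:operator}
(w,t)\longmapsto(\dbar w-t\beta,\ \dbar t).
\end{equation}
The function $t$ is holomorphic. The manifold $W=\{t=1\}$ is the total space of $N^{-1}$, and the projection $\pi\colon W\to X$ is holomorphic. Put $\rho=e^\varphi|w|^2$.

\begin{lemma}\label{lem:levi}
We have $dd^c\rho(v,Jv)\ge0$ for all $v\in TW$. If equality holds and $v\ne0$, then $\pi_*v$ is a non-zero vector in $\ker\eta$.
\end{lemma}

\begin{proof}
Every tangent vector is tangent to a local $J$-holomorphic curve $\zeta\mapsto(z(\zeta),w(\zeta))$. For such a curve, $z$ is holomorphic and $e^\varphi w_{\bar\zeta}=\bar f$, where $f=\eta(z_\zeta)$ is holomorphic. Write $\nabla w=w_\zeta+\varphi_\zeta w$. Since $\partial_\zeta\bar f=0$, we have $\partial_{\bar\zeta}\nabla w=\varphi_{\zeta\bar\zeta}w$. Differentiating $\rho_{\bar\zeta}=\bar f\bar w+e^\varphi w\overline{\nabla w}$ now gives
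\[
\rho_{\zeta\bar\zeta}=e^{-\varphi}|f|^2+e^\varphi|\nabla w|^2+\varphi_{\zeta\bar\zeta}\,\rho .
\]
All three terms are non-negative. If the sum vanishes, then $f=\nabla w=0$. If also $z_\zeta=0$, then $w_\zeta=w_{\bar\zeta}=0$, and the curve has zero derivative.
\end{proof}

By $(*)$, it remains to find an exact form that is positive on $\ker\eta$.

\subsubsection{The case of $\tw_{b+1,b}$ with $b\ge3$}

Put $k=b+1$ and $d=k-2\ge2$. On $\CP^2$, with $N=\OO(k)$, take
\[
\eta=(x_2^d-x_1x_0^{d-1})(x_0\,dx_1-x_1\,dx_0)-x_0^d(x_0\,dx_2-x_2\,dx_0).
\]
In the coordinates $x=x_1/x_0$, $y=x_2/x_0$, the leaves are the solution curves of
\begin{equation}\label{eq:ode}
dy/dx=y^d-x .
\end{equation}
Along the line $x_0=0$ we have $\eta=-x_1x_2^d\,dx_0$. Thus the zeros of $\eta$ are $o=(0:0:1)$ and $q=(0:1:0)$, and the rest of this line is a leaf. Let $X=\CP^2\setminus\{o\}$.

\begin{lemma}\label{lem:subharmonic}
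For every compact $K\subset X$ there is a smooth function $\phi$ on $X$ with $dd^c\phi(v,iv)>0$ for all non-zero $v\in\ker\eta$ over $K$.
\end{lemma}

\begin{proof}
We first show that no leaf is contained in $K$. The leaf at infinity accumulates at $o$. On the affine part of $K$ we have $|y|\le C(1+|x|)$. A solution of \eqref{eq:ode} that stays in $K$ can therefore be continued along every path, so it is an entire function of at most linear growth. But \eqref{eq:ode} has no solution of degree at most one, since $d\ge2$.

Let $m\in K\setminus\{q\}$, and join $m$ to a point outside $K$ by an embedded arc in its leaf. Around the arc there is a smooth foliated chart $\{|z|<2\}\times\Delta$, with plaques $\{|z|<2\}\times\{s\}$ and the following properties. The point $m$ lies in $\{|z|<1\}\times\{0\}$, and $\{|z|\le\epsilon\}\times\Delta$ misses $K$.

Put $h=1-|z|^2$, and let $\chi\ge0$ be a bump function on $\Delta$ with $\chi(0)>0$. Define $f_m=\chi(s)e^{-C/h}$ where $h>0$, and $f_m=0$ elsewhere. On a plaque, with the metric induced from $\CP^2$, the Laplacian of $e^{-C/h}$ is
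\[
e^{-C/h}\big((C^2h^{-4}-2Ch^{-3})|\nabla h|^2+Ch^{-2}\operatorname{div}\nabla h\big).
\]
For large $C$ this is positive on $\epsilon\le|z|<1$, for all $s\in\operatorname{supp}\chi$. So $dd^cf_m$ is non-negative on $\ker\eta$ over $K$, and positive on $\ker\eta$ near $m$.

Finally, let $f_0$ be a smooth function that is strictly plurisubharmonic on an open neighborhood $B$ of $q$. By compactness of $K\setminus B$, we can take for $\phi$ the sum of $f_0$ and a large multiple of finitely many $f_m$.
\end{proof}

\begin{proposition}\label{prop:stein}
For $b\ge3$, the surface $(\twist,\tw_{b+1,b})$ is a symplectic hyperplane section of a symplectic $S^2$-bundle over $\CP^2$, the fibration being understood in the smooth sense.
\end{proposition}

\begin{proof}
The linear part of $\eta$ at $o$ is $x_0\,dx_1-x_1\,dx_0$. The eigenvalues $(1,1)$ of the corresponding vector field are non-resonant and lie in the Poincar\'e domain. By Poincar\'e's linearization theorem \cite[\S5]{IY}, there are coordinates $z=(z_1,z_2)$ centered at $o$ and a local frame of $N$ in which $\eta=z_1\,dz_2-z_2\,dz_1$.

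We need a metric on $N|_X$ with plurisubharmonic weights and with $e^\varphi=|z|^4$ near $o$. Start with the weight $\varphi'=k\log(|x_0|^2+|x_1|^2)$. It is smooth on $X$ and equals $k\log|z|^2+O(1)$ near $o$. For $c\ll0$, the function $\log|z|^4+c$ is less than $\varphi'-1$ near the boundary of a coordinate ball. It exceeds $\varphi'+1$ near $o$, because $k>2$. The regularized maximum of the two functions, minus $c$, is the required weight.

Now consider the operator \eqref{eq:operator} over $X$. Near $o$ we have $\beta=(\bar z_1\,d\bar z_2-\bar z_2\,d\bar z_1)/|z|^4$, and direct computation gives $\dbar(\bar z/|z|^2)=-(z_2,-z_1)\beta$. Hence the isomorphism
\[
(w,t)\longmapsto\xi=t\,\frac{\bar z}{|z|^2}+w\,(z_2,-z_1)\in\C^2
\]
takes \eqref{eq:operator} to the standard operator on the trivial bundle. We use it to extend $\EE$ and its operator over $o$. This is Serre's construction for a single point, carried out with a non-integrable operator.

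The function $t$ extends as $z_1\xi_1+z_2\xi_2$. Its zero set $\Sigma\subset\PP(\EE)$ is the section $\PP(N^{-1})$ over $X$ together with the fiber over $o$. As a complex surface, $\Sigma$ is the blow-up of $\CP^2$ at $o$. The bundle $\OO(1)|_\Sigma$ is holomorphic, of degree $k$ on a line and of degree $1$ on $E$. So its first Chern class is $[\tw_{k,k-1}]$.

The complement $W$ of $\Sigma$ is the total space of $N^{-1}|_X$. By Lemmas \ref{lem:levi} and \ref{lem:subharmonic} and by $(*)$, on any given compact subset of $W$ some function $\Psi=\rho+\delta\,\phi\circ\pi$ is strictly plurisubharmonic. Lemma \ref{lem:compactify} completes the proof.
\end{proof}

\subsubsection{The other cases with $b\ge3$}

In this part $(X,\omega_X)$ is one of
\begin{equation}\label{eq:list}
\begin{gathered}
(\CP^2,k\omega_{\mathrm{FS}}),\ k\ge4;\qquad (S^2\times S^2,\omega_{a,b}),\ b\ge3;\\
(\twist,\tw_{a,b}),\ b\ge3,\ a\ge b+2 .
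\end{gathered}
\end{equation}
Here $\omega_{\mathrm{FS}}$ gives area one to a line. Let $N$ be the holomorphic line bundle with $c_1(N)=[\omega_X]$, with a metric of positive curvature.

A zero of $\eta$ is \emph{hyperbolic} if the linear part of a local vector field dual to $\eta$ has non-zero eigenvalues with non-real ratio. The next lemma follows the arguments of Jouanolou \cite{Jou} and Coutinho--Pereira \cite{CP}. We give the proof because we need it in low degrees.

\begin{lemma}\label{lem:generic}
There is an $\eta\in H^0(X,\Omega^1_X\otimes N)$ such that every zero of $\eta$ is hyperbolic and lies on no invariant algebraic curve.
\end{lemma}

\begin{proof}
Put $L=K_X\otimes N$, so that $\Omega^1_X\otimes N=T_X\otimes L$. Let $\Gamma$ be the space of sections of this bundle. The surface $X$ is toric. In each case of \eqref{eq:list}, $L$ is ample and $L(D_i)$ is nef for every toric divisor $D_i$. The only case needing a check is $D_i=E$, where $L(E)\cdot E=a-b-2\ge0$.

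Nef line bundles on toric surfaces are globally generated, and $T_X$ is a quotient of $\bigoplus\OO(D_i)$ by the Euler sequence. So $T_X\otimes L$ is globally generated, and
\[
I=\{(v,q)\in\Gamma\times X\mid v(q)=0\}
\]
is a vector bundle over $X$ with $\dim I=\dim\Gamma$. The projection $I\to\Gamma$ takes null sets to null sets. It therefore suffices to show that the pairs $(v,q)$ violating the conclusion form a null set in $I$.

We may restrict to the part $I^\circ$ lying over a toric chart $\C^2$. In this chart the elements of $\Gamma$ are polynomial vector fields of bounded degree. Since $L$ is ample, they include $g_1x\partial_x+g_2y\partial_y$ for all affine functions $g_1,g_2$.

These fields realize every linear part at $q=(1,1)$. So the rational function $\operatorname{tr}^2/\det$ of the linear part is non-constant on $I^\circ$. Outside a null set it is finite and non-real, and there the zero is hyperbolic.

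Let $I_m\subset I^\circ$ consist of the pairs for which some non-zero polynomial $f$ of degree at most $m$ satisfies $f(q)=0$ and $f\mid v(f)$. These conditions are Zariski closed in $(v,q,[f])$, and $[f]$ ranges over a projective space. Hence $I_m$ is Zariski closed, and it suffices to find one pair lying in no $I_m$.

Choose $\lambda,\mu\in\C$ with $1,\lambda,\mu$ linearly independent over $\Q$. Put
\[
g=1-\lambda(x-1)-\mu(y-1),\qquad v=\mu(g-y)x\partial_x-\lambda(g-x)y\partial_y .
\]
The field $v$ has an isolated zero at $q=(1,1)$, and it is annihilated by $\lambda\,dx/x+\mu\,dy/y+dg/g$. This form would vanish on an irreducible invariant algebraic curve through $q$. Taking residues on the normalization of its closure, we would get $\lambda\operatorname{ord}x+\mu\operatorname{ord}y+\operatorname{ord}g=0$ at every point. Then $x$ and $y$ would have no poles and would be constant, which is impossible.
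\end{proof}

The next lemma combines Sullivan's duality \cite{Sul} with a known property of foliations with hyperbolic zeros (compare \cite{CLS,DNS}).

\begin{lemma}\label{lem:exact}
For $\eta$ as in Lemma \ref{lem:generic}, there is a real $1$-form $\gamma$ on $X$ with $d\gamma(v,iv)>0$ for all non-zero $v\in\ker\eta$.
\end{lemma}

\begin{proof}
Suppose not. By the Hahn--Banach theorem, there is a probability measure $\mu$ on the compact set of unit vectors in $\ker\eta$ such that the current $T(\sigma)=\int\sigma(v,iv)\,d\mu(v)$ vanishes on exact forms. So $T$ is a non-zero closed positive current. Away from the zeros of $\eta$, it is given by a locally finite holonomy-invariant transverse measure \cite[Theorem I.13]{Sul}.

We claim that $T$ vanishes near each zero. By Poincar\'e's theorem, on a bidisk $\{|z_1|,|z_2|<2\}$ around the zero, the leaves are the orbits of the flow $(e^{\lambda_1s}z_1,e^{\lambda_2s}z_2)$, $s\in\C$. Since $\lambda_1/\lambda_2\notin\R$, the moduli $|z_1|$ and $|z_2|$ can be varied independently along each leaf other than the axes. Such a leaf therefore meets the transversal $\{z_1=1,\ 0<|z_2|<1\}$.

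The holonomy around the circle $\{|z_1|=1,\ z_2=0\}$, suitably oriented, is $z_2\mapsto cz_2$ with $|c|<1$. The annuli $|c|^{j+1}\le|z_2|<|c|^j$, $j\ge0$, have equal measure and finite total measure. So they have measure zero, and $T$ is supported on the axes in the bidisk.

By the support theorem, $T$ is there a non-negative combination of the currents of integration over the axes. By Siu's theorem, the set where the Lelong number of $T$ is at least a given positive constant is analytic in $X$. (For both theorems see \cite[Chapter III]{Dem}.) An axis with positive coefficient would thus lie in an invariant algebraic curve, contrary to the choice of $\eta$. This proves the claim.

Away from the zeros, we can write locally $d\eta=\theta\wedge\eta$ with $\theta$ holomorphic. The restriction of $\theta-\partial\varphi$ to the leaves is independent of the choice of $\theta$ and of the frame of $N$. Its differential along the leaves is $\partial\dbar\varphi$. Choose a real $1$-form $\gamma_0$ on $X$ that agrees with $\operatorname{Re}\,i(\theta-\partial\varphi)$ on the leaves near the support of $T$. Then
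\[
0=T(d\gamma_0)=T(i\partial\dbar\varphi)>0,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:liouville}
Each surface in \eqref{eq:list} is a polarizing hypersurface in $\PP(N^{-1}\oplus\C)$ for a suitable symplectic form.
\end{proposition}

\begin{proof}
Use the operator \eqref{eq:operator} with $\eta$ from Lemma \ref{lem:generic}. Then $\Sigma=\PP(N^{-1})\cong X$ and $\OO(1)|_\Sigma=N$. By Lemmas \ref{lem:levi} and \ref{lem:exact} and by $(*)$, the forms $\lambda'=d^c\rho+\delta\pi^*\gamma$ satisfy the hypothesis of Lemma \ref{lem:compactify}.
\end{proof}

\begin{proof}[Proof of the existence statements in Theorem \ref{thm:emb}]
For $b=1$, the surface is an ample divisor on a projective threefold by \cite[Section 2.2]{KO}. The form $\omega_{2,2}$ is realized by a smooth quadric in $(\CP^3,2\omega_{\mathrm{FS}})$. Proposition \ref{prop:stein} gives (iii), and Proposition \ref{prop:liouville} covers all other forms with $b\ge3$.
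\end{proof}

\subsection{Non-embeddability}\label{sec:obstruct}

Throughout this subsection, $(\Sigma,\omega_\Sigma)$ is a rational ruled surface with $b\ge2$, embedded as a polarizing hypersurface in a closed connected symplectic $6$-manifold $(M,\omega)$.

\subsubsection{Gromov--Witten invariants}

Put
\[
V=H^2(M;\Q),\qquad V^*=H^4(M;\Q)=H_2(M;\Q),\qquad U=H^2(\Sigma;\Q)=H_2(\Sigma;\Q).
\]
Let $\Lambda\subset V^*$ be the image of $H_2(M;\Z)$, and let $p\in H^6(M;\Q)$ be the point class. We write $c_1=c_1(M)$, and we denote $[\omega]$ by $\omega$. Cup products are written by juxtaposition. A dot denotes the pairing of $V$ with $V^*$, or the intersection form on $U$.

The restriction $r\colon V\to U$ is adjoint to the push-forward $U\to V^*$, and their composition is $D\mapsto\omega D$. We have $rc_1=c_1(\Sigma)+r\omega$. Classes in $U$ and their images in $V^*$ are denoted by the same letters.

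Every symplectic $6$-manifold is semipositive, so the genus zero Gromov--Witten invariants of \cite{MS,RT} are defined. For $0\ne C\in\Lambda$, let $\gw{\gamma_1,\dots,\gamma_n}_C$ be the sum of these invariants over the integral lifts of $C$. Only insertions of even degree are used, and $F^{\otimes k}$ denotes $k$ insertions of $F$. We need the following standard properties \cite[Chapters 6, 7 and 11]{MS}.

\begin{itemize}
\item[(G1)] Give classes in $V$, classes in $V^*$, and $p$ the weights $0$, $1$, $2$. An invariant vanishes unless $\omega(C)>0$ and the total weight is $c_1(C)$. An insertion $D\in V$ can be replaced by the factor $D\cdot C$, and an insertion of the unit gives zero.
\item[(G2)] If $c_1(C)>0$, then invariants with integral insertions are integers.
\item[(G3)] Fix any tame $J$, and represent the insertions by submanifolds. If no stable map in the class $C$ meets these constraints, the invariant is zero. If there is exactly one, and it is a transversally cut out embedded sphere, the invariant is its sign.
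\item[(G4)] (WDVV equation.) Let $T_\nu$, $T^\nu$ be dual homogeneous bases of $V\oplus V^*$. The expression
\[
\gw{\gamma_1\gamma_2,\gamma_3,\gamma_4,\dots}_C+\gw{\gamma_1,\gamma_2,\gamma_3\gamma_4,\dots}_C
+\sum\gw{\gamma_1,\gamma_2,T_\nu,\dots}_{C_1}\gw{T^\nu,\gamma_3,\gamma_4,\dots}_{C_2}
\]
is symmetric in $\gamma_1,\dots,\gamma_4$. The sum runs over $\nu$, over decompositions $C=C_1+C_2$ into non-zero classes, and over all distributions of the further insertions between the two factors. We denote this expression by $(\gamma_1,\gamma_2\,|\,\gamma_3,\gamma_4)$.
\end{itemize}

Call $C$ \emph{effective} if some invariant in the class $C$ is non-zero. Call it \emph{minimal} if it is effective and is not a sum of two effective classes. The area $\omega(C)=\Sigma\cdot C$ of an effective class is a positive integer. Hence every effective class is a sum of minimal ones.

Some invariants can be computed inside $\Sigma$. Below, the condition $C\ne E$ is void for the trivial bundle.

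\begin{lemma}\label{lem:local}
\begin{enumerate}
\item For the trivial bundle, $\gw{p,F^{\otimes a}}_{S_0}=1$. For the non-trivial bundle, $\gw{F^{\otimes(a_0+1)}}_{S_0}=1$.
\item If $0<\omega(C)<a_0$, then $\gw{F^{\otimes a_0}}_C=0$.
\item If $\omega(C)=1$, then $\gw{p,p,\dots}_C=\gw{p,u,\dots}_C=0$ for $u\in U$. If also $C\ne E$, then $\gw{F,F}_C=\gw{S_0,S_\infty}_C=0$.
\item If $b=2$ and $\omega_\Sigma\ne\omega_{2,2}$, then $\gw{p,S_0,S_\infty}_F=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a tame $J$ on $M$ that extends the complex structure of $\Sigma$. By positivity of intersections \cite[Proposition 7.1]{CM}, a sphere of area $d$ that is not contained in $\Sigma$ meets $\Sigma$ in at most $d$ points. We place all the displayed constraints in $\Sigma$, pairwise disjoint, with the point constraints off $S_0$.

(1) and (2). Consider a stable map that meets $n\ge2$ distinct fibers of $\Sigma$ and has area less than $n$. Suppose that all its components in $\Sigma$ lie in fibers. By connectedness, each of the $n$ fibers then meets a component not contained in $\Sigma$. This forces the area to be at least $n$, a contradiction. So some component lies in $\Sigma$ but not in a fiber, and it has area at least $a_0$. This proves (2). In (1), it shows that the stable map is $E$, or the horizontal sphere through the point.

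The normal Cauchy--Riemann operator of this sphere is triangular with respect to its normal bundle in $\Sigma$ and the normal bundle of $\Sigma$. After the constraints are imposed, both line bundles have degree $-1$. Every real Cauchy--Riemann operator on such a bundle is invertible \cite[Appendix C]{MS}. So the sphere is cut out transversally, and a homotopy to a complex-linear triangular operator shows that its sign is $+1$.

(3). A stable map of area one has a single non-constant component. Since $b\ge2$, this component either is $E$ or meets $\Sigma$ in one point. The assertions follow, as $U$ is spanned by $F$ and $S_0$.

(4). A stable map of area two that meets the three constraints has a non-constant component in $\Sigma$. Such a component is a fiber or covers $E$. Suppose it covers $E$. Then the point constraint lies on a second component, of area one and not contained in $\Sigma$. That component also meets $E$, so it meets $\Sigma$ twice, which is impossible. Hence the stable map is the fiber through the point. Both line bundles again have degree $-1$ after the constraints are imposed, so the count is $+1$.
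\end{proof}

\begin{lemma}\label{lem:onto}
The map $r$ is surjective, unless $\omega_\Sigma=\omega_{b,b}$.
\end{lemma}

\begin{proof}
The image of $r$ contains $[\omega_\Sigma]$ and $c_1(\Sigma)$. If $r$ is not surjective, these classes are proportional and span the image. For the trivial bundle this means $a=b$. For the non-trivial bundle it gives $F=2E$ in $\Lambda$. Then $\gw{F^{\otimes(a_0+1)}}_E$ is even by (G2), contrary to Lemma \ref{lem:local}(1).
\end{proof}

When $r$ is surjective, we identify $U$ with its image $\omega V\subset V^*$.

\subsubsection{Minimal classes}

Write $C^\perp=\{D\in V\mid D\cdot C=0\}$. Suppose that $D\in C^\perp$, and that $D\cdot C_1=0$ for every decomposition $C=C_1+C_2$ into effective classes. Then all quadratic terms in $(D,\gamma\,|\,\omega,\gamma')=(D,\gamma'\,|\,\omega,\gamma)$ vanish, and we obtain
\begin{equation}\label{eq:move}
\gw{D\gamma,\gamma',\dots}_C=\gw{\gamma,D\gamma',\dots}_C .
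\end{equation}
In particular, \eqref{eq:move} holds for every $D\in C^\perp$ if $C$ is minimal or has area one.

Put $n_C=\gw p_C$ and $B_C(\tau,\tau')=\gw{\tau,\tau'}_C$ for $\tau,\tau'\in V^*$. Both vanish unless $c_1(C)=2$.

\begin{lemma}\label{lem:areaone}
Suppose that $r$ is surjective and $\omega(C)=1$. Let $D\in C^\perp$, $D'\in V$ and $\tau\in V^*$.
\begin{enumerate}
\item $\gw{p,\tau,\dots}_C=0$.
\item $B_C(DD',\tau)=n_C(D'\cdot C)(D\cdot\tau)$, and $n_CD^3=0$.
\item If $C\ne E$, then $B_C(u,u')=n_C\,u\cdot u'$ for $u,u'\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $r$ has rank two, there are $D_0\in C^\perp$ and $u_0\in U$ with $D_0\cdot u_0=1$, that is, $D_0u_0=p$. By \eqref{eq:move} and Lemma \ref{lem:local}(3),
\[
\gw{p,\tau,\dots}_C=(D_0\cdot\tau)\gw{u_0,p,\dots}_C=0 .
\]
This proves (1).

The first formula in (2) is \eqref{eq:move} with $\gamma=D'$ and $\gamma'=\tau$. It gives $B_C(D\omega,D^2)=n_CD^3$ and $B_C(D^2,D\omega)=0$, and the second formula follows by symmetry of $B_C$.

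For (3), the symmetric forms on $U$ that vanish on $(F,F)$ and $(S_0,S_\infty)$ are the multiples of the intersection form. By Lemma \ref{lem:local}(3), $B_C|_U$ is one of them. The multiple is $n_C$, because $B_C(D_0\omega,u_0)=n_C$ by (2).
\end{proof}

\begin{lemma}\label{lem:minimal}
Suppose that $r$ is bijective, and let $C$ be a minimal class with $c_1(C)>\omega(C)$. Then $c_1(C)=\omega(C)+1$, and one of the following holds:
\begin{enumerate}
\item $C=E$ and $a_0=1$;
\item $C\cdot C=0$ in $U$, and $D^2=0$ for $D\in C^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ span $C^\perp$, and choose $\tau_0\in V^*$ with $D\tau_0=p$. By \eqref{eq:move},
\[
\gw{p,p,\dots}_C=\gw{\tau_0,Dp,\dots}_C=0 .
\]
Let $D'\in V$, and let $\gamma,\gamma'$ have positive weight. The equation $(\omega,D'\,|\,\gamma,\gamma')=(\omega,\gamma\,|\,D',\gamma')$ has no quadratic terms. It expresses $\gw{\omega D',\gamma,\gamma',\dots}_C$ through invariants with fewer insertions of positive weight. Since $V^*=\omega V$, some invariant with at most two such insertions is non-zero. They are not both $p$, so $c_1(C)\le3$.

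Suppose that $c_1(C)=3$. Then the linear form $\gw{p,\cdot}_C$ on $V^*$ is non-zero, so $\omega(C)=2$ by Lemma \ref{lem:areaone}(1). By \eqref{eq:move},
\[
\gw{p,\tau}_C=(D\cdot\tau)\gw{\tau_0,p}_C,\qquad \gw{p,DD'}_C=\gw{Dp,D'}_C=0 .
\]
Hence $D^2D'=0$ for all $D'\in V$, and $D^2=0$.

Suppose that $c_1(C)=2$, so that $\omega(C)=1$. If $C=E$, we are in case (1). Otherwise $B_C$ is $n_C$ times the intersection form, and $n_C\ne0$ because $C$ is effective. Since $B_C(D^2,\cdot)=0$ by Lemma \ref{lem:areaone}(2), we again have $D^2=0$.

Finally, if $D^2=0$, then $rD$ is a null vector in the plane $U$. The class $C$ is orthogonal to it, hence proportional to it. So $C\cdot C=0$.
\end{proof}

\subsubsection{Fibers of area two}

\begin{proposition}\label{prop:two}
If $b=2$, then $\omega_\Sigma=\omega_{2,2}$.
\end{proposition}

\begin{proof}
Suppose that $b=2$ and $\omega_\Sigma\ne\omega_{2,2}$. Then $r$ is surjective by Lemma \ref{lem:onto}. Choose $x\in V$ with $rx=F$. Thus $\omega x=F$, $x\cdot F=0$ and $x\cdot S_0=x\cdot S_\infty=1$.

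\smallskip
\textbf{Step 1.} \emph{There is a decomposition $F=C_1+C_2$ with $n_{C_1}\ne0$ and $B_{C_2}\ne0$.}

Any two effective classes with sum $F$ have area one. By Lemmas \ref{lem:local}(3) and \ref{lem:areaone}(1), the equation $(D,D'\,|\,p,\tau)=(D,p\,|\,D',\tau)$ in the class $F$ reads
\begin{equation}\label{eq:fiber}
\begin{split}
\gw{p,DD',\tau}_F={}&(D\cdot F)(D'\cdot\tau)\gw{p,p}_F\\
&+\sum_{C_1+C_2=F}n_{C_1}(D\cdot C_1)(D'\cdot C_2)B_{C_2}(C_1,\tau).
\end{split}
\end{equation}
Suppose that no decomposition as claimed exists, so that the sum is zero. Comparing $(D,D')=(x,\omega)$ with $(\omega,x)$ gives $\gw{p,p}_F=0$. Then $\gw{p,\omega D,\tau}_F=0$ for all $D$ and $\tau$, contrary to Lemma \ref{lem:local}(4).

\smallskip
\textbf{Step 2.} \emph{The map $r$ is bijective.}

Take a decomposition as in Step 1. If $D\in C_1^\perp\cap\ker r$, then Lemma \ref{lem:areaone}(2) with $D'=\omega$ gives $D=0$. So $\dim\ker r\le1$, and if $\ker r\ne0$ it is spanned by a class $z$ with $z\cdot C_1=1$. Assume this is the case. We have $\omega z=0$ and $z\cdot U=0$. Hence $z\cdot C_2=-1$, and in particular $C_2\ne E$.

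Now $\omega-z\in C_1^\perp$, so $(\omega-z)^3=0$ by Lemma \ref{lem:areaone}(2). Thus $z^3=\omega^3\ne0$. It follows that $z^2\notin U$, so $V^*=U\oplus\Q z^2$.

Next, $\omega+z\in C_2^\perp$ and $(\omega+z)^3=2\omega^3\ne0$, so $n_{C_2}=0$. By Lemma \ref{lem:areaone}(2), the class $(\omega+z)z=z^2$ lies in the kernel of $B_{C_2}$. By Lemma \ref{lem:areaone}(3), $B_{C_2}$ vanishes on $U\times U$. Hence $B_{C_2}=0$, a contradiction.

\smallskip
\textbf{Step 3.} \emph{The class $\ell=F/2$ lies in $\Lambda$, the number $n=n_\ell$ is an even integer, $x^2=0$, and $x$ takes integer values on $\Lambda$.}

In any decomposition as in Step 1, both classes are minimal with $c_1=2$ and area one. By Lemma \ref{lem:minimal}, each of them is either $E$ or null. Neither is $E$, because $F-E$ has square $-3$. So both are null. Since $F\cdot F=0$, they are orthogonal, hence proportional, and hence both equal $\ell$.

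Lemma \ref{lem:minimal} now gives $x^2=0$. By Lemma \ref{lem:areaone}(3) and (G2), $n/2=B_\ell(\ell,S_0)$ is an integer.

Equation \eqref{eq:fiber} with $(D,D')=(x,\omega)$ gives $\gw{p,F,\tau}_F=0$. So the linear forms $\tau\mapsto\gw{p,S_0,\tau}_F$ and $\tau\mapsto x\cdot\tau$ both vanish on $F$. By Lemma \ref{lem:local}(4), both equal $1$ on $S_\infty$. Hence they coincide, and $x$ is integer-valued on $\Lambda$ by (G2).

\smallskip
\textbf{Step 4.} \emph{The WDVV equation in the class $S_0$ gives a contradiction.}

Evaluating on $F$ and $S_0$ shows that $2\omega-c_1=\kappa x$. Here $\kappa=a-2$ for the trivial bundle, and $\kappa=a_0-1$ for the non-trivial one. If $\kappa=0$, then $S_0=E$ has area one, and all quadratic terms below are absent.

Suppose that $\kappa>0$. By Lemma \ref{lem:minimal}, every minimal class satisfies $c_1\le2\omega$. So $x$ is a non-negative integer on every effective class, and the effective classes with $x=0$ are of the form $m\ell$ with $m\in\Z_{>0}$. This has two consequences. First, in every decomposition of $S_0$ into two effective classes, one summand is some $m\ell$ and the other has $x=1$. Second, \eqref{eq:move} applies to $C=m\ell$ and $D=x$, and gives
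\begin{equation}\label{eq:vanish}
\gw{F,\gamma,\dots}_{m\ell}=\gw{\omega,x\gamma,\dots}_{m\ell}=0\qquad\text{for }\gamma\in\{F,p\}.
\end{equation}

For $\gamma\in\{F,p\}$, consider the equation $(x,\omega\,|\,x,\gamma)=(x,x\,|\,\omega,\gamma)$ in the class $S_0$, with $k$ further insertions of $F$. On the left, $x\gamma=0$, and each quadratic term vanishes because both of its factors contain $x$. So the left side is $\gw{\gamma,F^{\otimes(k+1)}}_{S_0}$.

On the right, the linear terms contribute $\gw{\omega\gamma,F^{\otimes k}}_{S_0}$, where $\omega F=2p$ and $\omega p=0$. In a non-zero quadratic term, the second factor has class $m\ell$. By \eqref{eq:vanish} it contains none of the further insertions, so it is $\gw{T^\nu,\omega,\gamma}_{m\ell}$. Counting weights gives $m=1$. Moreover,
\[
\sum_\nu\gw{T^\nu,\omega,F}_\ell\,T_\nu=nx,\qquad \sum_\nu\gw{T^\nu,\omega,p}_\ell\,T_\nu=n\ell ,
\]
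where the first identity uses Lemma \ref{lem:areaone}(3). We obtain
\begin{align}
\gw{F^{\otimes(k+2)}}_{S_0}&=2\gw{p,F^{\otimes k}}_{S_0}+n\gw{F^{\otimes k}}_{S_0-\ell},\label{eq:A}\\
\gw{p,F^{\otimes(k+1)}}_{S_0}&=\tfrac n2\gw{F^{\otimes(k+1)}}_{S_0-\ell}.\label{eq:B}
\end{align}

For the non-trivial bundle, take $k=a_0-1$ in \eqref{eq:A}. The left side is $1$ by Lemma \ref{lem:local}(1). The last term is absent if $a_0=1$, and otherwise $c_1(S_0-\ell)=a_0-1>0$. So the right side is even by (G2) and Step 3.

For the trivial bundle, take $k=a-1$ in \eqref{eq:B}. The left side is $1$ by Lemma \ref{lem:local}(1), and the right side is $0$ by Lemma \ref{lem:local}(2).

Both cases are contradictory.
\end{proof}

\begin{proof}[Proof of the non-existence statements in Theorem \ref{thm:emb}]
Part (2) is Proposition \ref{prop:two}. For part (1), let $\Sigma$ be a symplectic hyperplane section with $b\ge2$. Since $H_2(M,\Sigma;\Z)\cong H^4(M\setminus\Sigma;\Z)=0$, the map $H_2(\Sigma;\Z)\to\Lambda$ is onto.

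Suppose that $r$ is not surjective. Then $\omega_\Sigma=\omega_{b,b}$ by Lemma \ref{lem:onto}, and $\Lambda$ is generated by $S_0=F$. The dual generator $h\in V$ is integral and satisfies $\omega=bh$. So $2=rh\cdot rh=b\,h^3$, which forces $b=2$. This is case (ii).

Otherwise $r$ is bijective and $\Lambda=H_2(\Sigma;\Z)$. The class $S_0$ is effective by Lemma \ref{lem:local}(1), and $c_1(S_0)>\omega(S_0)$. Hence some minimal class $C$ satisfies $c_1(C)>\omega(C)$. By Lemma \ref{lem:minimal}, $c_1(\Sigma)\cdot C=1$. Since $c_1(\Sigma)$ is characteristic, $C\cdot C$ is odd. So the first alternative of Lemma \ref{lem:minimal} holds: the bundle is non-trivial and $a=b+1$. Proposition \ref{prop:two} excludes $b=2$, and we are in case (iii).
\end{proof}

\section{Fillings of Boothby--Wang bundles}\label{sec:fill}

\subsection{Boothby--Wang bundles}\label{sec:BW}

Let $(\Sigma,\omega_\Sigma)$ be a closed simply connected symplectic manifold with integral symplectic class. Let $P\to\Sigma$ be the principal $\R/\Z$-bundle with Euler class $-[\omega_\Sigma]$. Choose a connection form $\alpha_P$ whose differential is the pull-back of $\omega_\Sigma$. The \emph{Boothby--Wang contact manifold} over $(\Sigma,\omega_\Sigma)$ is $(P,\ker\alpha_P)$. By Gray stability, it does not depend on the choice of connection.

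\subsection{Fillable contact structures}

\begin{proof}[Proof of the existence statements in Theorem \ref{thm:fill}]
In cases (i) and (ii) the surface is an ample divisor, and its complement gives a Stein filling. All other fillings come from Propositions \ref{prop:stein} and \ref{prop:liouville}. We only have to identify the contact boundary in the setting of Lemma \ref{lem:compactify}.

Keep the notation of its proof. For large $R$, the set $\{\Phi\le R\}$ is a Liouville domain, and it is a Weinstein domain in the second case of the lemma. Its boundary carries the restriction of the $\C^*$-invariant form \eqref{eq:alpha}. Rescaling by a positive real number identifies this boundary, together with its contact form, with
\[
P_\epsilon=\{\xi\in\EE\mid\nu(\xi)=1,\ t(\xi)=\epsilon\},\qquad\epsilon=e^{-2\pi R}.
\]
Zero is a regular value of $t$ on $\{\nu=1\}$, so the $P_\epsilon$ form a smooth family of closed manifolds down to $\epsilon=0$. The manifold $P_0$ is the circle bundle of $\OO(-1)|_\Sigma$, and $\alpha$ restricts to a connection form on it with curvature $\omega_\Sigma$. By Gray stability, $(P_\epsilon,\ker\alpha)$ is the Boothby--Wang contact manifold for small $\epsilon$.

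Finally, a Weinstein filling can be deformed to a Stein filling \cite[Theorem 13.5]{CE}.
\end{proof}

\subsection{Non-fillable contact structures}

\begin{proof}[Proof of the non-existence statements in Theorem \ref{thm:fill}]
We cap off the filling as in \cite[Section 3.3]{KO}. Let $(W,\lambda)$ be a Liouville filling of $(P,\ker\alpha_P)$. After attaching a piece of the symplectization and rescaling, we may assume that $\lambda|_{\partial W}=c\alpha_P$ with $0<c<1$. Attach $([c,1]\times P,d(s\alpha_P))$, and collapse the circle fibers at $s=1$ by a symplectic cut.

The result is a closed symplectic manifold $(M,\omega)$ containing $(\Sigma,\omega_\Sigma)$. On $M\setminus\Sigma$ the form $\omega$ has a primitive, equal to $s\alpha_P$ near $\Sigma$. By Stokes' theorem, the area of a closed surface in $M$ equals its intersection number with $\Sigma$. So $\Sigma$ is a polarizing hypersurface, and it is a symplectic hyperplane section if the filling is Stein. Theorem \ref{thm:emb} now applies.
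\end{proof}

\subsection{Contact structures on $S^2\times S^3$ and on lens spaces}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) By \cite[Sections 3.1 and 3.4]{KO}, for coprime $a$ and $b$ the underlying manifold of $\xi_{a,b}$ is $S^2\times S^3$. The class $c_1(\xi_{a,b})$ has divisibility $2(a-b)$, and this number determines the almost contact structure up to equivalence. So $\xi_{a,b}$ is equivalent as an almost contact structure to the Stein fillable $\xi_{a-b+1,1}$. Different values of $a-b$ give non-contactomorphic structures. The statements on fillability are Theorem \ref{thm:fill}.

(2) The lens space $S^5/\Z_k$ is the Boothby--Wang contact manifold over $(\CP^2,k\omega_{\mathrm{FS}})$. For $k\ge4$, Proposition \ref{prop:liouville} and the identification of the boundary above give a Liouville filling. This filling is the complement of a tubular neighborhood of the section at infinity in $\PP(\OO(-k)\oplus\C)$, so it is diffeomorphic to the disk bundle of $\OO(-k)$.
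\end{proof}

\end{document}
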